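\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb,framed,hyperref}

\newcommand{\A}{\mathsf{A}}
\newcommand{\Ar}{\mathsf{A}^{\mathsf r}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Proc}{\mathsf{Proc}}
\newcommand{\Vars}{\mathsf{Vars}}
\newcommand{\Dom}{\mathsf{Dom}}
\newcommand{\Msgs}{\mathsf{Msgs}}
\newcommand{\Ops}{\mathsf{Ops}}
\newcommand{\ini}{\mathsf{init}}
\newcommand{\fin}{\mathsf{final}}
\newcommand{\Rd}{\mathtt{rd}}
\newcommand{\Wr}{\mathtt{wr}}
\newcommand{\Mf}{\mathtt{mf}}
\newcommand{\Skip}{\mathtt{skip}}
\newcommand{\Reset}{\mathtt{reset}}
\newcommand{\PReach}[1]{\ensuremath{\mathsf{TSO}(#1)}\textup{\texttt{-P-Reach}}}
\newcommand{\RReach}[1]{\ensuremath{\mathcal{R}(#1)}\textup{\texttt{-Reach}}}

\begin{document}
\title{Parameterized Verification under TSO with Data Types: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

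\begin{abstract}
Abdulla et al.\ relate parameterized reachability under total store ordering (TSO), for processes equipped with an abstract data type, to reachability in a single register machine over that data type. We give a short, self-contained proof of both reductions. It replaces the pivot semantics by one invariant: a store buffer holds exactly the writes whose release time lies in the future. The polynomial time reduction to register machines must be able to reset the data type, a requirement left implicit in the original. We show that this requirement cannot be dropped in general. A nondeterministic version of the reduction needs no reset and works for every data type.
\end{abstract}

\section{Introduction}

\emph{Parameterized reachability} asks whether some number of copies of a given process, running concurrently, can reach a given state. Under TSO, the writes of each copy wait in an unbounded FIFO buffer before they enter the shared memory. If each copy also owns an abstract data type (ADT) $\A$, such as a stack or a counter, then the number of processes, the buffers and the local data are all unbounded.

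The main result of Abdulla, Atig, Furbach, Godbole, Hendi, Krishna and Spengler \cite[Theorems 1 and 2]{source} removes the first two of these difficulties. It says that this problem, \PReach{\A}, and the reachability problem \RReach{\A} for register machines over $\A$ reduce to each other in polynomial time. Their reduction to register machines goes through the \emph{pivot semantics}, a transition system with eight rules. That this semantics captures TSO is the hard part. It is taken from \cite{pivot}, which treats finite-state processes.

We prove both reductions from the definition of TSO, using no earlier result. We guess a \emph{timetable} that says when each variable--value pair first enters the memory. Then we check each entry separately, on one process with a freely running clock. To get these checks from a TSO run, we project the run onto a process. To get a TSO run from the checks, we sort their steps by time and let teams of equal size play them. Every write leaves its buffer as early as the timetable permits, so the buffer contents can be read off the clock. Neither direction needs an induction over the timetable or a normal form for TSO runs.

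One point in the statement needs care. The machine of \cite{source} simulates several processes in succession, and each must start from the initial value of $\A$. The pivot rule write(2) restores this value, but the machine's pointer initializer does not, and a general ADT has no operation for it. Our machine therefore works over $\Ar$, which is $\A$ with a reset operation. If the ADT is part of the instance, as in the problem definition of \cite{source}, this gives the theorem as stated. If one fixed ADT is required on both sides, it gives the theorem whenever that ADT can be reset. Without any such hypothesis, the fixed-ADT statement is false.

The paper contributes the following.
\begin{itemize}
\item A direct proof of the reduction to register machines, together with a reset-free version for every ADT (Lemmas~\ref{lem:complete} and~\ref{lem:sound}, Theorem~\ref{thm:upper}).
\item A proof of the converse reduction for every ADT, with two process roles instead of three (Theorem~\ref{thm:lower}).
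\item An ADT for which the reset cannot be avoided (Theorem~\ref{thm:reset}). The other proofs do not depend on this example.
\end{itemize}

\paragraph{Related Work}
The closest work, besides \cite{source}, is the paper of Abdulla, Atig and Rezvan \cite{pivot}, which introduces the pivot abstraction and shows that the finite-state problem is \textsc{PSpace}-complete. Our bookkeeping comes from there. Timetables correspond to first update sequences, supplying runs to providers, and our registers to the external pointer, the local pointers and the last-write map. We drop the progress pointer and the hand-over between providers, and we let the clock advance freely instead of computing it. What we add is the short correctness argument that this permits. In the converse reduction, keeping the registers in a buffer that is never flushed, and having this certified by a handshake, are ideas of \cite{source}.

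Under sequential consistency, first writes and copycat processes are used by Esparza, Ganty and Majumdar \cite{egm}, and first-write orders for initialized registers by Bertrand et al.\ \cite{bmsw}. Atig, Bouajjani and Parlato \cite{abp} eliminate buffers in bounded analyses of TSO by assigning to each write the round in which it reaches the memory. The load-buffer semantics \cite{load} gives another route to decidability for finite-state processes, through well-quasi-orders. Our counterexample combines a standard diagonalization with a gadget from an NP-hardness proof of Waldburger \cite{waldburger}.

\section{Preliminaries}

A \emph{labelled transition system} has a set of configurations, an initial configuration, a finite set of labels and a labelled transition relation. Runs are finite and start in the initial configuration. Finite sets in a problem instance are listed explicitly. Reductions are many-one unless we say otherwise.

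\section{Abstract Data Types (ADT)}

An ADT $\A$ is any labelled transition system. Its configurations are called \emph{values}, the initial one is $v_\ini$, and its labels form the set $\Ops$ of \emph{operations}. An operation may block or have several outcomes.

The ADT $\Ar$ extends $\A$ by an operation $\Reset$ that leads from every value to $v_\ini$. We call $\A$ \emph{resettable} if $\Reset$ can be programmed in it: there is a finite-state routine over $\Ops$ that can reach its exit from every value, and only exits with the value $v_\ini$.

\section{TSO with an Abstract Data Type}

\noindent\textbf{Syntax.}
Fix finite sets $\Vars$ of shared variables and $\Dom$ of data, with $d_\ini\in\Dom$. A \emph{message} is an element of $\Msgs=\Vars\times\Dom$. A process description $\Proc$ is a finite automaton with initial state $q_\ini$. Each transition is labelled by $\Skip$, by an operation of $\A$, by the fence $\Mf$, or by $\Wr(x,d)$ or $\Rd(x,d)$ for a message $(x,d)$.

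\smallskip
\noindent\textbf{Semantics.}
The processes share a memory in which every variable initially holds $d_\ini$. Each process has a state, a value of $\A$ and a FIFO buffer of \emph{pending} writes. These are initially $q_\ini$, $v_\ini$ and empty. In one step, a process either takes a transition or performs an update.
\begin{itemize}
\item $\Skip$ changes only the state. An operation also acts on the process's own value of $\A$.
\item $\Wr(x,d)$ appends $(x,d)$ to its buffer.
\item $\Rd(x,d)$ requires that its latest pending write on $x$ is $(x,d)$ or, if it has no pending write on $x$, that the memory holds $d$ in $x$.
\item $\Mf$ requires that its buffer is empty.
\item An \emph{update} removes the oldest message $(x,d)$ from its buffer and sets $x$ to $d$ in the memory. We say that this message is \emph{updated}.
\end{itemize}

\section{Parameterized Reachability in $\mathsf{TSO}(\A)$}

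\begin{framed}
\noindent\PReach{\A}

\noindent\textbf{Given:} A process description $\Proc$ over $\A$ and a state $q_\fin$.

\noindent\textbf{Decide:} Does some run of finitely many copies of $\Proc$ bring a copy to $q_\fin$?
\end{framed}

Fix an instance. Add a fresh variable $z$, let $m_\fin=(z,d_\ini)$, and put a loop labelled $\Wr(m_\fin)$ on $q_\fin$. This does not change the answer. Let $N=|\Msgs|$.

\smallskip
\noindent\textbf{Timetables.}
A \emph{timetable} is any function $\tau\colon\Msgs\to\{1,\dots,N+1\}$. Think of $\tau(m)$ as the time at which $m$ first enters the memory, with $N+1$ meaning never. A message $m$ is \emph{scheduled} if $\tau(m)\le N$. A message $(x,d)$ is \emph{available at time} $t\in\{0,\dots,N\}$ if
\[
\tau(x,d)\le t,\qquad\text{or}\qquad d=d_\ini\ \text{ and }\ \tau(x,e)>t\ \text{ for all } e\in\Dom .
\]
If a process writes $m_1,m_2,\dots$ in this order, then the \emph{release time} of its $i$-th write is $\max\{\tau(m_1),\dots,\tau(m_i)\}$. Release times never decrease along a process.

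\smallskip
\noindent\textbf{Solo Runs.}
A \emph{solo run} for $\tau$ executes one copy of $\Proc$ from $q_\ini$ and $v_\ini$, with no memory and no buffer. It keeps a clock $t$, the release time $h$ of its latest write, and for each variable $x$ the release time $h_x$ and the datum $\ell_x$ of its latest write on $x$. Initially $t=h=h_x=0$ and $\ell_x=d_\ini$. ADT operations and $\Skip$ work as before, and the other steps are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l@{\qquad}l}
\hline
tick & in any state, if $t<N$: \ $t:=t+1$\\
$\Wr(x,d)$ & $h:=\max(h,\tau(x,d))$; \ $h_x:=h$; \ $\ell_x:=d$\\
$\Rd(x,d)$ & if $h_x>t$, require $\ell_x=d$; otherwise require $(x,d)$ available at $t$\\
$\Mf$ & require $h\le t$\\
\hline
\end{tabular}
\end{center}
A solo run \emph{supplies} $m$ if it ends with $h\le t<\tau(m)$ in a state that has an outgoing transition $\Wr(m)$. A timetable is \emph{valid} if $m_\fin$ is scheduled and every scheduled message is supplied by some solo run. We show that $q_\fin$ is reachable if and only if a valid timetable exists.

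\begin{lemma}\label{lem:complete}
If $q_\fin$ is reachable, then there is a valid timetable.
\end{lemma}
\begin{proof}
Take a run in which a process reaches $q_\fin$, writes $m_\fin$ and empties its buffer. Define the \emph{time} at a point of the run as the number of distinct messages updated so far. Let $\tau(m)$ be the time just after the first update of $m$, or $N+1$ if there is none. Then $m_\fin$ is scheduled. At time $t$, the messages updated so far are exactly those with $\tau(m)\le t$. Hence, at time $t$:
\begin{enumerate}
\item[(i)] if the memory holds $d$ in $x$, then $(x,d)$ is available at $t$;
\item[(ii)] a write that has left its buffer has release time at most $t$, because all earlier writes of its process have left too.
\end{enumerate}
Let $m$ be scheduled, and let its first update come from the write $w$ of process $p$. Cut the run just before this update. Keep only the transitions that $p$ takes before $w$, and put a tick wherever the time grows. The result is a solo run:
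\begin{itemize}
\item At a fence, no write of $p$ is pending, so $h\le t$ by (ii).
\item At a read of $(x,d)$ from the memory, no write of $p$ on $x$ is pending. So $h_x\le t$ by (ii), and $(x,d)$ is available by (i).
\item At a read of $(x,d)$ from the buffer, $\ell_x=d$ and $\tau(x,d)\le h_x$. So the requirement holds both when $h_x>t$ and when $h_x\le t$.
\end{itemize}
This solo run ends in the source state of $w$ with $t=\tau(m)-1$. At the cut, all writes of $p$ before $w$ have left the buffer, so $h\le t$ by (ii). Thus it supplies $m$.\qed
\end{proof}

\begin{lemma}\label{lem:sound}
If there is a valid timetable, then $q_\fin$ is reachable.
\end{lemma}
\begin{proof}
For each scheduled $m$, choose a solo run $\sigma_m$ that supplies it. Stamp each step with the clock value after it. Merge all these steps into one list with nondecreasing stamps, keeping the order within each $\sigma_m$. Let $L$ be the length of the list, and give each scheduled message its own \emph{team} of $L+1$ processes.

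We build a TSO run by going through the list. A step of $\sigma_m$ with stamp $t$ is played in three moves.
\begin{enumerate}
\item If the step is $\Rd(x,d)$ and $\tau(x,d)\le t$, then one member of the team of $(x,d)$ writes $(x,d)$, updates it at once, and leaves its team for good.
\item Every member of the team of $m$ takes the step, with the same outcome as in $\sigma_m$. For a tick there is nothing to do.
\item Every member of the team of $m$ updates its pending writes of release time at most $t$. Since release times never decrease, these are its oldest ones.
\end{enumerate}
As long as the moves can be carried out, they maintain two invariants.
\begin{enumerate}
\item[(I)] Between list entries, each team member has the current state and ADT value of its solo run. Its pending writes are exactly the writes made so far by that run whose release time exceeds that run's clock.
\item[(II)] Up to and including an entry with stamp $t$, only messages $m'$ with $\tau(m')\le t$ are updated.
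\end{enumerate}

Move 1 can be carried out. The message $(x,d)$ is scheduled, since $t\le N$. All stamps of $\sigma_{(x,d)}$ are smaller than $\tau(x,d)\le t$, so that run has been played to its end. By (I) and the definition of supplying, its team members have empty buffers and can write $(x,d)$. Each entry removes at most one process, so no team is ever empty.

Move 2 can be carried out. By (I), only a fence or a read could block.
\begin{itemize}
\item At a fence, $h\le t$, so the buffers are empty by (I).
\item At $\Rd(x,d)$ with $h_x>t$, the latest write on $x$ is pending by (I), and its datum is $\ell_x=d$.
\item At $\Rd(x,d)$ with $h_x\le t$, no write on $x$ is pending by (I), and $(x,d)$ is available at $t$. If $\tau(x,d)\le t$, move 1 has just stored $d$ in $x$. Otherwise $d=d_\ini$ and, by (II), no message on $x$ has been updated. The memory does not change during move 2, so all members read $d$.
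\end{itemize}
At the end, the team of $m_\fin$ is in a state that can write $m_\fin$. The only such state is $q_\fin$.\qed
\end{proof}

\section{Register Machines}

A \emph{register machine} over $\A$ is a finite automaton with one value of $\A$, initially $v_\ini$, and finitely many registers over a domain $\{0,\dots,K\}$ with $K\ge1$, initially $0$. A transition does nothing, applies an operation of $\A$, sets a register $r$ to a constant $d$ ($\mathtt{WRITE}(r,d)$), or requires that $r$ holds $d$ ($\mathtt{READ}(r,d)$). The problem \RReach{\A} asks whether such a machine can reach a given target state.

A comparison or assignment that depends on at most two registers takes $O(K^2)$ transitions: for each admissible pair of values, one branch reads the pair and writes the result, if any. Conjunctions are implemented by sequencing and disjunctions by branching.

\subsection{Simulating Solo Runs by Register Machines}

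The table that defines solo runs is already a register program. Let $K=N+1$, and identify $\Dom$ with a subset of $\{0,\dots,K\}$ so that $d_\ini=0$. Use the registers $t,h,h_x,\ell_x$ and one register $\tau(m)$ for each message.

The \emph{block} $B_m$ sets $t$, $h$ and all $h_x,\ell_x$ to $0$, and then runs its own copy of $\Proc$ according to the table. From every state with an outgoing $\Wr(m)$, it may exit if $h\le t<\tau(m)$. Each requirement consists of $O(|\Dom|)$ comparisons, so $B_m$ can be built in polynomial time. When started with a timetable $\tau$ and the value $v_\ini$, the block leaves $\tau$ unchanged, and it can exit if and only if some solo run for $\tau$ supplies $m$.

Let $\R_{\tau,m}$ be the machine over $\A$ that writes the given timetable $\tau$ into its registers and runs $B_m$, with the exit as its target. It is computable in polynomial time from $\Proc$, $\tau$ and $m$.

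\begin{theorem}\label{thm:upper}
Let $\A$ be any ADT.
\begin{enumerate}
\item[(a)] \PReach{\A} reduces in polynomial time to \RReach{\Ar}, and hence to \RReach{\A} if $\A$ is resettable.
\item[(b)] The state $q_\fin$ is reachable if and only if there is a timetable $\tau$ that schedules $m_\fin$ and for which $\R_{\tau,m}$ reaches its target for every scheduled $m$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (b) restates Lemmas~\ref{lem:complete} and~\ref{lem:sound}. For (a), the machine first guesses, register by register, a timetable with $\tau(m_\fin)\le N$. Then, for each message $m$ in turn, it either checks that $\tau(m)=N+1$, or executes $\Reset$ followed by $B_m$. It can get through all messages if and only if a valid timetable exists. If $\A$ is resettable, replace each $\Reset$ by the routine that programs it.\qed
\end{proof}

\subsection{Simulating Register Machines by TSO}

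Let $\R$ be a register machine over $\A$. Take one shared variable for each register and three further variables $f,s,c$, with $\Dom=\{0,\dots,K\}$ and $d_\ini=0$. Let $\widehat\R$ be $\R$ with $\mathtt{READ}$ and $\mathtt{WRITE}$ replaced by $\Rd$ and $\Wr$, entered at its initial state and left at its target. A process chooses one of two roles:
\[
\begin{array}{l@{\qquad}l}
\text{simulator:} & \Wr(f,1);\ \ \widehat\R;\ \ \Rd(s,0);\ \ \Rd(c,1);\ \ \text{enter } q_\fin\\[2pt]
\text{checker:} & \Wr(s,1);\ \ \Mf;\ \ \Rd(f,0);\ \ \Wr(c,1).
\end{array}
\]
Neither role reads a flag that it writes, so all reads of $f$, $s$ and $c$ go to the memory. A flag that has become $1$ in the memory stays $1$.

\begin{theorem}\label{thm:lower}
For every ADT $\A$, \RReach{\A} reduces in polynomial time to \PReach{\A}.
\end{theorem}
\begin{proof}
The process has size linear in that of $\R$. As long as no simulator has performed an update, each simulator reads from a register variable its own latest write, or $0$ if there is none. During that period $\widehat\R$ behaves exactly like $\R$.

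Suppose $\R$ reaches its target. One simulator follows this run without updates and reads $s=0$. Then one checker runs, updating each write at once. The simulator reads $c=1$ and enters $q_\fin$.

Conversely, suppose a simulator $p$ enters $q_\fin$. Since $p$ reads $c=1$, some checker has executed $\Rd(f,0)$. Consider that moment. Because of the fence, $s$ is already $1$ in the memory, so $p$ has already read $s=0$ and has finished $\widehat\R$. Since $f$ is still $0$ and every simulator writes $f$ first, no simulator has performed an update. Hence $p$ followed a run of $\R$ to its target.\qed
\end{proof}

\section{Instantiations of ADTs}

For resettable ADTs, Theorems~\ref{thm:upper}(a) and~\ref{thm:lower} make the two problems polynomial time equivalent. A counter is reset by a loop of decrements followed by a zero test, and a stack by a loop of pops followed by an emptiness test. An ordered multi stack is reset by treating its stacks in this way in increasing order. The equivalence also holds for the family of Petri nets. There the net is part of the input, so each block can use its own disjoint copy of the net in place of a reset.

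The remaining ADTs of \cite{source} are weak counters, higher order stacks and counters, and well structured ADTs. The bounds that \cite{source} transfers for them are covered by the following statement, which assumes nothing about resets.

\begin{corollary}
For every ADT $\A$, \PReach{\A} is decidable if and only if \RReach{\A} is. The same holds for membership in \textsc{PSpace}, $k$-\textsc{ExpTime} and $k$-\textsc{ExpSpace} for $k\ge1$. If \RReach{\A} is complete for one of these classes, then so is \PReach{\A}.
\end{corollary}
\begin{proof}
Given an algorithm for \RReach{\A}, try all $(N+1)^N$ timetables in Theorem~\ref{thm:upper}(b). This takes polynomial space and exponentially many calls on instances of polynomial size, which each of the classes absorbs. The converse implications and the hardness claim follow from Theorem~\ref{thm:lower}.\qed
\end{proof}

Finally, $\Ar$ cannot be replaced by $\A$ in Theorem~\ref{thm:upper}(a) for all ADTs. The proof is in Appendix~\ref{app:reset}.

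\begin{theorem}\label{thm:reset}
There is an ADT $\A$ with a decidable transition relation such that \PReach{\A} has no polynomial time reduction to \RReach{\A}, not even a Turing reduction.
\end{theorem}

\section{Conclusions and Future Work}

Once the times of the first updates are fixed, a parameterized TSO system splits into independent sequential checks, and a buffer is described by release times. The ADT plays no part in this argument, except that each check needs a fresh copy of it.

Lemmas~\ref{lem:complete} and~\ref{lem:sound} account for the FIFO discipline through the release times, so it is natural to try other release times for models such as partial store ordering. Systems with a leader need a further idea, since a leader cannot be replaced by a team.

\appendix
\section{Proof of Theorem~\ref{thm:reset}}\label{app:reset}

We use an ADT that can be tested only once. Two processes can apply different tests to the same value, while a register machine cannot.

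\smallskip
\noindent\textbf{The ADT.}
Let $\lambda$ assign a subset of $\{a,b\}$ to every word in $\{0,1\}^*$. The values of $\A_\lambda$ are these words and a dead value, in which no operation is enabled. The initial value is the empty word. The operations $0$ and $1$ append a bit. A \emph{test} $e\in\{a,b\}$ is enabled at the word $w$ if $e\in\lambda(w)$, and it leads to the dead value.

\smallskip
\noindent\textbf{The Processes.}
The description $\Proc_n$ does not depend on $\lambda$ and has $O(n)$ transitions. It uses Boolean variables $g$ and $y_{i,j}$ for $1\le i\le n$ and $j\in\{0,1\}$, all initially $0$. A process either writes $1$ to one $y_{i,j}$ and stops, or becomes a \emph{reader}. For $i=1,\dots,n$, a reader chooses a bit $j$, executes $\Rd(y_{i,j},1);\Rd(y_{i,1-j},0)$, and appends $j$ to its word. Then it either executes $a;\Wr(g,1)$ and stops, or executes $b;\Rd(g,1)$ and enters $q_\fin$.

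As in \cite{waldburger}, the two reads succeed only if $y_{i,j}$ is the first of $y_{i,0},y_{i,1}$ to become $1$ in the memory. So all readers that finish the loop in a run hold the same word. Reaching $q_\fin$ requires one of them to pass $a$ and another to pass $b$. Conversely, $n$ writers can offer any word of length $n$ to two readers. Therefore
\[
q_\fin\text{ is reachable for }\Proc_n\iff\lambda(w)=\{a,b\}\text{ for some }w\in\{0,1\}^n.\tag{$*$}
\]

\noindent\textbf{The Diagonalization.}
We define $\lambda$ in stages. At any moment it is fixed on finitely many words, and the other words are \emph{open}. To \emph{settle} a register machine, ask whether it reaches its target under some completion of $\lambda$. If not, it fails under all completions. If so, take a successful run. This run performs at most one test. If that is a test $e$ at an open word $w$, fix $\lambda(w)=\{e\}$. The run now exists under all completions. In both cases the answer for this machine is final, and at most one word has been fixed, to a singleton.

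Enumerate the oracle machines $M_1,M_2,\dots$ with explicit polynomial time bounds. At stage $k$, choose $n\ge k$ larger than the length of every fixed word, and so large that $M_k$ takes fewer than $2^n$ steps on the instance $(\Proc_n,q_\fin)$. Run $M_k$ on this instance, settling each query before answering it. When it halts, some word of length $n$ is still open, and no word of length $n$ has been assigned $\{a,b\}$. Assign to all open words of length at most $n$ the set $\emptyset$ if $M_k$ accepted, and $\{a,b\}$ if it rejected. By $(*)$, the machine $M_k$ with oracle \RReach{\A_\lambda} is wrong on this instance.

Settling is effective. A register machine succeeds under some completion exactly if it succeeds when all open words are assigned $\{a,b\}$. This is a finite-state question, because all sufficiently long words then behave alike. Hence $\lambda$ is computable, and $\A_\lambda$ has a decidable transition relation.\qed

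\end{document}
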